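\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cN}{{\cal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}[1]{{:}#1{:}}

\title{On the M\"obius Average of the Boundary State\\ in a Polynomial Tachyon Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the PSL(2,R) average of the off-shell boundary state for any confining polynomial tachyon profile, at finite coupling. It is meromorphic in the momentum and M\"obius invariant, and away from its poles it gives the disc amplitude of every on-shell closed string state. The poles lie on the open string mass shell, and we find their leading coefficients at all levels. On the D25-brane without a gauge field every massive closed string level sits on a pole. There, for a generic quadratic profile, no invariant state reproduces all the amplitudes.
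\end{abstract}

\newpage

\noindent
{\bf 1.} In background independent open string field theory~\cite{Witten,Shat}, an off-shell configuration is a boundary interaction on the unit disc which need not be conformal. A closed string vertex operator can then no longer be held at the center, and has to be integrated over the disc~\cite{CKL}.

Akhmedov, Laidlaw and Semenoff~\cite{ALS} proposed to build this integration into the boundary state by averaging it over PSL(2,R). For a quadratic tachyon profile they conjectured that the average has the right overlap with every on-shell closed string state, and they tested this on the lowest states at zero momentum. The comparison was extended to non-zero momentum and higher levels by Laidlaw and Semenoff~\cite{LS}, and to several insertions by Laidlaw~\cite{Laidlaw}. Unaveraged boundary states for general interactions were considered in~\cite{IN}.

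These comparisons are made at a fixed group element and in a Gaussian model. The integral over the non-compact group is left formal. It diverges where the vertex operator meets the boundary, as was pointed out in~\cite{CKL}. In a conformal background the divergence of the group volume is a pure power and can be dropped~\cite{LP,EP}. As far as we know, it has not been determined whether the average exists off shell, even for the quadratic profile.

In this Letter we answer this question for every polynomial profile $T$ of degree $D$ whose top homogeneous part $T_D$ is positive definite. No expansion in the couplings is made. Let $k$ be the momentum along the brane and set $\alpha'=1$. We prove the following.

\begin{itemize}
\item[(i)] The average converges for ${\rm Re}\,k^2>1$ and continues meromorphically to all complex $k$, with poles only at $k^2=1-n$, $n=0,1,2,\dots$. Away from the poles it is PSL(2,R) invariant, and it gives the sigma model amplitude of every on-shell state, with power divergences dropped.
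\item[(ii)] The pole at level $n$ has order at most $n(D-1)+1$, and the leading coefficient is given by \eq{pole} below. For every $n\ge2$ this order is attained.
\item[(iii)] On the D25-brane, each closed string level $N\ge2$ contains physical states whose overlap diverges as the power $(4N-3)(D-1)+1$ of the logarithm of the cutoff. For a generic quadratic profile, no PSL(2,R) invariant state agrees with the sigma model even on all the convergent amplitudes.
\end{itemize}
For the quadratic profile we also include a constant gauge field.

The main step is an expansion of the interacting theory near the boundary, with control of the logarithms at every order. We obtain it from a flow in the cutoff, in the spirit of the perturbative arguments of~\cite{Polchinski,KK}, combined with Nelson's stability bound~\cite{Nelson}.

\bigskip\noindent
{\bf 2.} We start with the sigma model. The Euclidean brane extends along $d\le26$ directions and sits at the origin of the others. Momenta $K=(k,k_\perp)$ are complex, and all products are bilinear. The world-sheet field is a Dirichlet field, with propagator $-\frac12\log|z-z'|^2+\frac12\log|1-z\bar z'|^2$, plus the harmonic extension of its boundary value along the brane,
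\beq
X(\theta)=x+\sum_{m\ne0}X_me^{im\theta},\qquad
\E\,X^\mu_mX^\nu_{m'}=\frac{\delta^{\mu\nu}\delta_{m+m',0}}{|m|}.
\eeq
Here $\E$ is the free average over the non-zero modes. Colons denote Wick ordering with their covariance
\beq
C(\theta)=\sum_{m\neq0}\frac{e^{im\theta}}{|m|}=-\log\left(4\sin^2\frac\theta2\right).
\eeq
The boundary action and the unnormalized correlators are
\beq
V(X)=\oint\frac{d\theta}{2\pi}\,\no{T(X(\theta))},\qquad
\langle A\rangle=\int d^dx\;\E\left[A\,e^{-V(X)}\right].
\eeq
The profile $T$ is real, $D\ge2$, and $T_D>0$ on ${\mathbb R}^d\setminus\{0\}$.

We need Nelson's bound with a complex shift. For every $q<\infty$, uniformly for $f$ in a bounded subset of $L^{2D}(S^1,{\mathbb C}^d)$,
\beq\label{nelson}
\E\left|e^{-V(X+f)}\right|^q\le c\,e^{-c'|x|^D}.
\eeq
To see this, let $V_M$ be $V(X+f)$ with the modes of $X$ restricted to $|m|\le M$, where $M\ge2$. The truncated field has variance $O(\log M)$, so the inequalities of Young and Jensen give
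\[
{\rm Re}\,V_M\ge c_1|x|^D-c_2(\log M)^{D/2}.
\]
If $C_M$ is the truncated covariance, then $\|C^j-C_M^j\|_{L^1}=O(M^{-1/2})$. Expanding in $f$, we obtain $\E|V-V_M|^2\le c(1+|x|)^{2D}M^{-1/2}$. A polynomial $P$ of degree at most $D$ in Gaussian variables obeys $\|P\|_q\le(q-1)^{D/2}\|P\|_2$ for $q\ge2$~\cite{Nelson}. Hence, for $M\ge(2+|x|)^{8D}$, the probability that $|V-V_M|>1$ is at most $c\exp(-c'M^{1/(4D)})$. This also bounds the probability that ${\rm Re}\,V<c_1|x|^D-c_2(\log M)^{D/2}-1$. Summing over $M$ gives \eq{nelson}.

It follows that
\beq
Z[f]=\int d^dx\,e^{ik\cdot x}\,\E\,e^{-V(X+f)}
\eeq
is an entire function of $k$ and of $f\in L^{2D}$. For a constant vector $c$ we have $Z[f+c]=e^{-ik\cdot c}Z[f]$: for real $c$ this is a translation of $x$, and it extends by analyticity.

Consider a smooth source $J\cdot X=k\cdot x+\sum_{m\ne0}J_m\cdot X_m$ and a polynomial functional $\cO$. Shifting the Gaussian variables, and continuing in $J_m$, gives
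\beq\label{shift}
\left\langle\no{\cO(X)e^{iJ\cdot X}}\right\rangle
=\int d^dx\,e^{ik\cdot x}\,\E\left[\no{\cO(X)}\,e^{-V(X+f)}\right],
\qquad f=i\sum_{m\ne0}\frac{J_me^{-im\theta}}{|m|}.
\eeq
In particular, the one-point function of the boundary exponential is the entire function
\beq
\Omega(k)=Z[ikC].
\eeq
When $k$ is purely imaginary the integrand is positive, so $\Omega(k)>0$.

\bigskip\noindent
{\bf 3.} We now turn to the boundary state, regarded as a linear functional on the closed string Fock space. All Fock states are obtained by differentiating
\beq
\cV=\exp i\Big[K\cdot X+\sum_{j\ge1}\frac1{j!}\left(\xi_j\cdot\partial^jX+\tilde\xi_j\cdot\bar\partial^jX\right)\Big]_{y=0}
\eeq
with respect to finitely many $\xi_j,\tilde\xi_j$. This operator is normal ordered with $-\frac12\log|y-y'|^2$. For an automorphism $g$ of the disc, the transformed boundary state and its average are
\beq\label{average}
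B_g(\phi)=\langle\phi[X\circ g]\rangle,\qquad \hat B(\phi)=\int dg\,B_g(\phi).
\eeq
We normalize the Haar measure as $dg=(1-|z|^2)^{-2}d^2z\,d\vartheta/2\pi$, where $z=g(0)$ and $\vartheta=\arg g'(0)$.

An on-shell state is a primary of weight $(1,1)$. For such a state $B_g(\phi)=(1-|z|^2)^2\langle\phi(z)\rangle$, and therefore
\beq\label{cut}
\int_{|g(0)|<e^{-\delta}}dg\,B_g(\phi)=\int_{|z|<e^{-\delta}}d^2z\,\langle\phi(z)\rangle .
\eeq
This is the content of the comparisons in~\cite{ALS,LS}. Our problem is the limit $\delta\to0$.

Every $g$ is a product of two rotations and
\[
g_\rho(y)=\frac{y+\rho}{1+\rho y},\qquad \rho=e^{-\eps}.
\]
One rotation is a symmetry of $V$, and the integral over the other imposes level matching. Write $B_\eps$ for $B_{g_\rho}$ and $\Pi$ for the projector on level matched states. Then
\beq\label{radial}
\hat B(\phi)=\frac\pi2\int_0^\infty\frac{d\eps}{\sinh^2\eps}\,B_\eps(\Pi\phi).
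\eeq

The Dirichlet field is M\"obius invariant. The harmonic part has free covariance $-\log|1-z\bar z'|^2$, and
\beq\label{mob}
1-g_\rho(y)\,g_\rho(\bar y')=\frac{(1-\rho^2)(1-y\bar y')}{(1+\rho y)(1+\rho\bar y')}.
\eeq
Separating the self-contractions of $\cV$, we find
\beq\label{factor}
B_\eps(\cV)=(1-\rho^2)^{k^2}\,\cN_\rho\,\left\langle\no{e^{iJ\cdot X}}\right\rangle,
\eeq
\beq
\cN_\rho=\exp\sum_{j\ge1}\frac1j\Big[(-\rho)^j\,k\cdot(\xi_j+\tilde\xi_j)-\frac12\,\xi_j\cdot S\tilde\xi_j\Big].
\eeq
Here $S$ is $+1$ along the brane and $-1$ across it. For $m\ge0$ the source is
\beq\label{source}
J_m=k\rho^m+\sum_j\xi_j^\parallel\,[y^j]\,g_\rho(y)^m,\qquad
J_{-m}=k\rho^m+\sum_j\tilde\xi_j^\parallel\,[y^j]\,g_\rho(y)^m,
\eeq
where $[y^j]$ extracts a Taylor coefficient. As $\eps\to\infty$, $B_\eps$ stays bounded. As $\eps\to0$, the source concentrates at $\theta=0$.

\bigskip\noindent
{\bf 4.} We next study correlators concentrated at a small scale $t$. Put $X^t(u)=X(tu)$ for $u\in{\mathbb R}$, and $\ell_t=\log(1/t)$. A {\it local functional} is a finite sum of terms
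\beq
\cO(Y)=\int d^ru\;w(u)\,m_1(Y(u_1))\cdots m_r(Y(u_r)),
\eeq
where the $m_i$ are monomials and the norms $\|(1+|u|)^\alpha w\|_{L^q}$ are finite for all $\alpha,q<\infty$. Constants are included. Let $p$ be a ${\mathbb C}^d$-valued Schwartz function with $\int p=k$. For $0<t\le\frac12$ define
\beq
\Lambda_t(\cO,p)=\left\langle\no{\cO(X^t)\,e^{i\int p\cdot X^t}}\right\rangle .
\eeq
A family of pairs $(\cO,p)$ is {\it bounded} if it uses a fixed finite set of monomials and $w,p$ are bounded in each of their norms. It is {\it smooth} in a parameter if $w,p$ are smooth in these norms.

We shall prove that
\beq\label{local}
\Lambda_t(\cO,p)\sim\sum_{n\ge0}t^nP_n(\ell_t),\qquad
\deg P_n\le\nu_n=n(D-2)+\lfloor n/2\rfloor .
\eeq
The precise meaning is that {\it for every $M$ and $0<\eta<1$, the error after the terms with $n<M$ is $O(t^{M-\eta})$, and the error and the coefficients are bounded uniformly on bounded families.}

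The derivative of $\Lambda_t(\cO,p)$ along a smooth family is $\Lambda_t(\dot\cO+i\cO\int\dot p\cdot Y,\,p)$, which has the same form. Thus, once \eq{local} is known to a given order, its coefficients are smooth in parameters and it may be differentiated to that order.

We use the expansion
\beq\label{cov}
C(tu)\sim2\ell_t-\log u^2+\sum_{j\ge1}c_j(tu)^{2j}.
\eeq
The error after the terms of order less than $M$ is $O(t^M)$ in $L^q((1+|u|)^{-\alpha}du)$ for large $\alpha$. For $|tu|\le\pi$ this is Taylor's theorem, and the remaining region is suppressed by the weight. By H\"older's inequality, multiplying a kernel $w$ by any term of \eq{cov}, or by the error divided by $t^M$, preserves boundedness.

The proof of \eq{local} is by induction on $M$. The shift in \eq{shift} is now
\beq\label{fp}
f_p(\theta)=i\int dv\,p(v)\,C(\theta-tv),
\eeq
which is bounded in $L^{2D}$. By Wick's theorem and \eq{cov}, $\E|\no{\cO(X^t)}|^2\le c(1+|x|)^c\ell_t^{\,c}$. Together with \eq{nelson} this gives $\Lambda_t=O(t^{-\eta})$, which is the case $M=0$.

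For the inductive step we smooth the observable gradually. Let $a(s)$ be smooth, even, compactly supported and equal to $1$ near $s=0$. Let $\chi(\lambda)$ be smooth, with $\chi=0$ for $\lambda\le\frac12$ and $\chi(1)=1$. Set
\[
b(\lambda,s)=a(s)+\chi(\lambda)(1-a(s)).
\]
For $\eps\le t\le\frac12$ and $\lambda=\eps/t$, let $\bar X$ be the field with modes $b(\lambda,tm)X_m$, and define
\beq
\Phi(t,\eps)=\left\langle\no{\cO(\bar X^\eps)\,e^{i\int p\cdot\bar X^\eps}}\right\rangle .
\eeq
Then $\Phi(\eps,\eps)=\Lambda_\eps(\cO,p)$. If $\check a$ is the inverse Fourier transform of $a$,
\[
\bar X^\eps(u)=\chi\,X^t(\lambda u)+(1-\chi)\int dv\,\check a(\lambda u-v)\,X^t(v).
\]
Hence $\Phi=\Lambda_t(\cO_\lambda,p_\lambda)$ for a family which is bounded on $0\le\lambda\le1$ and extends smoothly to $|\lambda|\le\frac12$. On the latter interval $\Phi$ is {\it even} in $\lambda$, because $\theta\to-\theta$ is a symmetry of the measure and of $V$.

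At fixed $\eps$ we have $\partial_tb=|m|\,\hat\gamma(\lambda,tm)$, where
\[
\hat\gamma(\lambda,s)=|s|^{-1}(s\partial_s-\lambda\partial_\lambda)\,b(\lambda,s).
\]
This function is smooth and even in $s$, vanishes near $s=0$, and is a constant multiple of $1/|s|$ for large $|s|$. Its inverse Fourier transform $\gamma(\lambda,v)$ therefore decays rapidly, is at worst logarithmic at $v=0$, and obeys
\beq\label{mean}
\int dv\,\gamma(\lambda,v)=0 .
\eeq
For $\lambda\le\frac12$ it is a fixed Schwartz function.

Gaussian integration by parts gives, for $m\neq0$,
\beq
|m|\,\langle\no{X_mA}\rangle=-\Big\langle\no{A}\oint\frac{d\theta}{2\pi}\,e^{-im\theta}\,\no{\nabla T(X(\theta))}\Big\rangle .
\eeq
We apply this to $\partial_t\Phi$, first with finitely many modes in the observable. The limit is justified by \eq{nelson}. The result is
\beq\label{flow}
\partial_t\Phi=-\int dv\,\left\langle\no{G(v)}\cdot\no{\nabla T(X^t(v))}\right\rangle,
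\eeq
\[
G(v)=\int du\,\gamma(\lambda,v-\lambda u)\,
\frac{\delta}{\delta Y(u)}\left[\cO(Y)e^{i\int p\cdot Y}\right]_{Y=\bar X^\eps}.
\]
By Wick's theorem, the product in \eq{flow} is the Wick ordered form of
\beq\label{wick}
\nabla T\Big(X^t(v)+\int dv'\,C(t(v-v'))\frac{\delta}{\delta X^t(v')}\Big)\cdot G(v),
\eeq
where the derivatives act on $G$ only.

Now insert \eq{cov}. The expression \eq{wick} is a polynomial in $\ell_t$ of degree at most $D-1$. Its top coefficient is $\nabla T_D(2\int\delta/\delta X^t)\cdot G(v)$. The operator acting on $G(v)$ here does not depend on $v$, so this coefficient integrates to zero by \eq{mean}. Consequently
\beq\label{H}
\partial_t\Phi=H(t,\lambda)\sim\sum_{j\ge0}\sum_{l\le D-2}t^{2j}\,\ell_t^{\,l}\,\Lambda_t(\cO_{jl,\lambda},p_\lambda).
\eeq
The families on the right are bounded on $[0,1]$ and smooth for $|\lambda|\le\frac12$. The errors in \eq{H}, and their $\lambda$-derivatives, are controlled by the case $M=0$. Like $\Phi$, the function $H$ is even near $\lambda=0$.

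Assume \eq{local} to order $M$. Then
\beq
H(t,\lambda)=\sum_{n<M}\ \sum_{l\le D-2+\nu_n}t^n\,\ell_t^{\,l}\,c_{nl}(\lambda)+R(t,\lambda).
\eeq
The $c_{nl}$ are bounded, and are smooth and even near $\lambda=0$. The remainder $R$ is $O(t^{M-\eta})$, and so are its $\lambda$-derivatives near $0$. We substitute this into
\beq\label{duhamel}
\Lambda_\eps(\cO,p)=\Phi(\tfrac12,\eps)-\int_\eps^{1/2}dt\,H(t,\eps/t).
\eeq
The first term is smooth at $\eps=0$. The integral has three kinds of terms.

For the remainder, write $R=\sum_{r\le M}\lambda^rR_r(t)+O(\lambda^{M+1}t^{M-\eta})$ with $R_r=O(t^{M-\eta})$. Each $t^{-r}R_r$ is integrable at $0$. So $R$ contributes a polynomial in $\eps$ plus $O(\eps^{M+1-\eta})$.

Next write $c_{nl}$ as its Taylor polynomial of degree $M$ plus $\tilde c=O(\lambda^{M+1})$. The Taylor polynomial contains only even powers. A power $\lambda^{2i}$ contributes
\[
\eps^{2i}\int_\eps^{1/2}dt\,t^{n-2i}\ell_t^{\,l}={\rm const}\cdot\eps^{2i}+\eps^{n+1}\,q(\ell_\eps).
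\]
Here $q$ is a polynomial of degree $l$, unless $n+1=2i$, when it has degree $l+1$.

Finally, $\tilde c$ contributes
\[
\eps^{n+1}\int_{2\eps}^1d\lambda\,\lambda^{-n-2}(\ell_\eps+\log\lambda)^l\,\tilde c(\lambda).
\]
Extending this integral to $0$ costs $O(\eps^{M+1-\eta})$ and leaves $\eps^{n+1}$ times a polynomial in $\ell_\eps$ of degree at most $l$.

Thus $\Lambda_\eps$ has an expansion to order $M+1$. The coefficient of $\eps^{n+1}$ has degree at most $D-2+\nu_n$, plus one if $n+1$ is even. This number is $\nu_{n+1}$, and the proof of \eq{local} is complete.

We also note that $f_p\to ikC$ in $L^{2D}$ as $t\to0$. For $\cO=1$ the leading term is therefore
\beq\label{P0}
P_0=\Omega(k).
\eeq

\bigskip\noindent
{\bf 5.} The source \eq{source} is not yet of the type just considered, because the Poisson kernel has a power law tail. We trade this tail for a localized shift of the field.

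Write $g_\rho(y)=e^{-\eps\omega}$. The function $\omega(\eps,y)$ is analytic near $(0,0)$, with $\omega(\eps,0)=1$ and $\omega(0,y)=(1-y)/(1+y)$. Then $J_m=J(\eps m)$, where $J(s)$ equals $J_+(s)$ for $s\ge0$ and $J_-(s)$ for $s\le0$:
\[
J_+(s)=ke^{-s}+\sum_j\xi_j^\parallel[y^j]e^{-s\omega},\qquad
J_-(s)=ke^{s}+\sum_j\tilde\xi_j^\parallel[y^j]e^{s\omega}.
\]
Each $J_\pm$ is a polynomial times $e^{\mp s}$, and $J_\pm(0)=k$. Define
\beq
\hat h(s)=a(s)\,\frac{J_+(s)-J_-(s)}{2s},\qquad \hat p(s)=J(s)-|s|\,\hat h(s).
\eeq
Near $s=0$ we have $\hat p=(J_++J_-)/2$. So both functions are Schwartz, and both are smooth in $\eps$ down to $\eps=0$. Moreover $\hat p(0)=k$, and
\beq
\hat h(0)\big|_{\eps=0}=-\kappa,\qquad
\kappa=k+\sum_j(-1)^j(\xi_j+\tilde\xi_j)^\parallel .
\eeq

Let $\hat p(s)=\int dv\,p(v)e^{isv}$ and $h(u)=\int ds\,\hat h(s)e^{-isu}$. By Poisson summation, the shift in \eq{shift} is $f_p+ih_\eps-i\eps\hat h(0)$. Here $f_p$ is \eq{fp} with $t=\eps$, and $h_\eps(\theta)=\sum_{l\in\mathbb Z}h((\theta+2\pi l)/\eps)$. The constant part comes out of $Z$, and we obtain
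\beq\label{Wdef}
\left\langle\no{e^{iJ\cdot X}}\right\rangle
=e^{-\eps k\cdot\hat h(0)}\int d^dx\,e^{ik\cdot x}\,\E\left[e^{-V(X+f_p)}\,e^{-W}\right],
\eeq
with $W=V(X+f_p+ih_\eps)-V(X+f_p)$. Since $h$ decays rapidly, up to terms smaller than any power of $\eps$,
\beq\label{W}
W=\frac{\eps}{2\pi}\int du\;\no{\left[T(Y+ih(u))-T(Y)\right]}\,\Big|_{Y=X^\eps(u)+f_p(\eps u)}.
\eeq
In particular $\|W\|_q\le c(1+|x|)^c\,\eps\,\ell_\eps^{\,c}$.

The Taylor remainder of $e^{-W}$ at order $M$ is at most $|W|^M(1+|e^{-W}|)$. Applying \eq{nelson} to both shifts, $f_p$ and $f_p+ih_\eps$, shows that it contributes $O(\eps^{M-\eta})$ to \eq{Wdef}. We may therefore expand $e^{-W}$ term by term.

The integrand of \eq{W} has degree at most $D-1$ in $Y$. By \eq{cov}, each factor $f_p(\eps u)$ equals $2ik\ell_\eps$ plus a power series in $\eps$. Each contraction in $W^j$ uses two factors of $Y$ and gives at most one logarithm. Hence
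\[
(-W)^j=\eps^j\sum_{l\le j(D-1)}\ell_\eps^{\,l}\;\no{\cO_{jl}(X^\eps)},
\]
where the local functionals $\cO_{jl}$ have asymptotic power series in $\eps$. The highest logarithm comes only from replacing every $Y$ by $2ik\ell_\eps$. Since $\int h\,du=2\pi\hat h(0)$, its coefficient at $\eps=0$ is the constant $Q^j$, where
\beq
Q=i\kappa\cdot(\nabla T_D)(2ik).
\eeq

By \eq{shift}, each term of \eq{Wdef} is now a correlator $\Lambda_\eps$, and \eq{local} applies. At total order $\eps^n$, the power $W^j$ carries at most $j(D-1)+\nu_{n-j}$ logarithms. Since $\nu_r<r(D-1)$ for $r\ge1$, only $j=n$ can reach $n(D-1)$. Using \eq{P0} and \eq{factor}, we arrive at
\beq\label{main}
B_\eps(\cV)\sim(2\eps)^{k^2}\sum_{n\ge0}\eps^n
\left[\Omega(k)\,\cN_1\,\frac{Q^n}{n!}\,\ell_\eps^{\,n(D-1)}+\mbox{lower powers of }\ell_\eps\right].
\eeq
The expansion is uniform when $K,\xi,\tilde\xi$ range over compact sets. Its coefficients are thus entire in these variables. By Cauchy's formula it can be differentiated in $\xi,\tilde\xi$, and so it holds for every Fock state.

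\bigskip\noindent
{\bf 6.} We can now carry out the average. By \eq{main}, the integral \eq{average} converges absolutely for ${\rm Re}\,k^2>1$, for all states at once. Subtract finitely many terms of the expansion from the integrand of \eq{radial} on $0<\eps<1$. The remaining integral is holomorphic in an arbitrarily large region ${\rm Re}\,k^2>-M$. The subtracted terms give
\[
\int_0^1d\eps\,\eps^{k^2+n-2}\,\ell_\eps^{\,l}=\frac{l!}{(k^2+n-1)^{l+1}}.
\]
Thus $\hat B$ is meromorphic in $k$, with poles only at $k^2=1-n$. Near such a pole,
\beq\label{pole}
\hat B(\cV)=\frac{\pi}{2^n}\,\frac{(n(D-1))!}{n!}\;
\frac{\Omega(k)\;\Pi\left[\cN_1Q^n\right]}{(k^2+n-1)^{n(D-1)+1}}+\mbox{poles of lower order}.
\eeq
Here $\Pi$ keeps the level matched terms in $\xi,\tilde\xi$.

The complexified Lie algebra of PSL(2,R) acts on states by ${\cal K}_j=L_j-\tilde L_{-j}$, $j=0,\pm1$. The function $B_g({\cal K}_j\phi)$ is a left-invariant derivative of $B_g(\phi)$. For ${\rm Re}\,k^2>1$ both functions are integrable, so invariance of the Haar measure gives
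\beq\label{inv}
\hat B({\cal K}_j\phi)=0 .
\eeq
The matrix elements of ${\cal K}_j$ are polynomial in $K$. Hence \eq{inv} persists under continuation.

Now let $\phi$ be on shell, with $k^2\notin\{1,0,-1,\dots\}$. From \eq{cut} and \eq{main},
\beq\label{finite}
\int_{|z|<e^{-\delta}}d^2z\,\langle\phi(z)\rangle\sim\hat B(\phi)+\sum_{n\ge0}\delta^{k^2+n-1}\,q_n(\log\delta),
\eeq
with polynomials $q_n$. None of the exponents vanishes. The cutoff independent term is therefore unambiguous, and it equals $\hat B(\phi)$. This proves (i). The continuation is needed for all physical momenta of non-tachyonic states, since these have $k^2\le0$.

To see that the order in \eq{pole} is attained, take the leading Regge states
\beq
\phi_N=(e\cdot\partial X)^N(\tilde e\cdot\bar\partial X)^N\,e^{iK\cdot X},\qquad K^2=4(1-N).
\eeq
Choose $e,\tilde e$ null, orthogonal to $K$, $k$ and $\nabla T_D(k)$, with $e\cdot\tilde e=1$. For $d\ge6$ such vectors exist along the brane, because the metric has rank at least $d-4$ on the orthogonal complement of two vectors. For $d\le5$ they exist across the brane. In either case $e\cdot S\tilde e=\pm1$. The state $\phi_N$ is a $(1,1)$ primary. It is not null, since it pairs non-trivially with the state obtained by $e\leftrightarrow\tilde e$, $K\to-K$.

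For $\xi_1\propto e$ and $\tilde\xi_1\propto\tilde e$ we have $\cN_1=\exp(-\frac12\xi_1\cdot S\tilde\xi_1)$ and $Q=\frac D2T_D(2ik)$. The leading coefficient in \eq{pole} for $\phi_N$ is then a non-zero constant times
\beq\label{coef}
\Omega(k)\,T_D(k)^n .
\eeq
For $n\ge2$, take $k=iv$ with $v$ real and $v^2=n-1$. Both factors in \eq{coef} are non-zero. If $d<26$, a choice of $k_\perp$ puts $\phi_N$ on shell for any $N$. This proves (ii).

On the D25-brane there is no $k_\perp$, and the mass shell fixes
\beq
k^2=4(1-N)=1-n,\qquad n=4N-3 .
\eeq
Only the closed string tachyon, $N=0$, avoids the poles. For $N\ge1$, the term of order $\delta^0$ in \eq{cut} is a polynomial in $\log\delta$. Whenever \eq{coef} is non-zero, the degree of this polynomial for $\phi_N$ is exactly
\beq
(4N-3)(D-1)+1 .
\eeq
This is the case for every profile at every level $N\ge2$, with $k$ purely imaginary. An example is the Euclidean momentum of a massive string at rest. It is also the case for $N=1$ at suitable small $k$, unless $T_D$ vanishes on the null cone. Dropping power divergences, which suffices in the conformal case, therefore does not define $\hat B$ on these mass shells.

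\bigskip\noindent
{\bf 7.} It remains to discuss the setting of~\cite{ALS}: $d=26$, $T=\frac12X\cdot UX$ with $U>0$, and a constant field strength. We absorb $2\pi\alpha'$ into $F$, and write $Z_0$ for the partition function. The model is Gaussian~\cite{Witten,LS}. The harmonic part of the field has covariance
\beq\label{gauss}
U^{-1}+\Sigma(z\bar z')+\Sigma(\bar zz')^T,\qquad
\Sigma(\zeta)=\sum_{m\ge1}\zeta^m\left[m(1+F)+U\right]^{-1}.
\eeq
The eigenvalues of $A=(1+F)^{-1}U$ have positive real part, and
\beq
\Sigma(\zeta)\,(1+F)=\zeta^{-A}\int_0^\zeta\frac{\tau^A\,d\tau}{1-\tau}
=-\zeta^{-A}\log(1-\zeta)+\mbox{terms analytic at }\zeta=1 .
\eeq
Put $\zeta=g_\rho(y)g_\rho(\bar y')$. By \eq{mob}, $1-\zeta$ is $\eps$ times a function which is analytic and non-zero near $\eps=y=\bar y'=0$. Wick's theorem then gives
\beq
B_\eps(\cV)=Z_0\,\eps^{\Delta}\exp\left[a_1(\eps)\,\eps\,\ell_\eps+a_2(\eps)\right],\qquad
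\Delta=k\cdot(1-F^2)^{-1}k,
\eeq
with $a_1,a_2$ analytic at $\eps=0$.

The derivation of (i) applies again with $k^2$ replaced by $\Delta$. The pole at $\Delta=1-n$ has order at most $n+1$. If $F^2$ is not a multiple of the identity, $\Delta$ is not constant on any closed string mass shell. The conjecture of~\cite{ALS} then holds on the D25-brane, in the sense of \eq{finite}, at every level and for all on-shell momenta off the hypersurfaces $\Delta=1-n$.

For $F=0$ one might still hope that further subtractions would yield an invariant state with the correct finite amplitudes. This is not possible. Let $k^2=e\cdot k=0$, and consider
\beq
\psi=e\cdot\bar\partial X\,e^{ik\cdot X},\qquad
\phi=\partial\psi=i\,(k\cdot\partial X)(e\cdot\bar\partial X)\,e^{ik\cdot X}.
\eeq
The state $\phi$ is a $(1,1)$ primary. Since $\tilde L_1\psi=0$, it equals ${\cal K}_{-1}\psi$. Every invariant state therefore vanishes on $\phi$.

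To compute its amplitude, put $\zeta=|z|^2$ and
\[
\sigma(\zeta)=\sum_{m\ge1}\frac{U\,\zeta^m}{m(m+U)}.
\]
By \eq{gauss}, the regular part of the propagator at coincident points is $\Gamma(\zeta)=U^{-1}-\log(1-\zeta)-2\sigma(\zeta)$. Hence
\[
\langle\psi(z)\rangle=\tfrac i2\,Z_0\,z\,(e\cdot\Gamma'k)\,e^{-k\cdot\Gamma k/2},\qquad
\zeta\,\Gamma'=\frac{\zeta}{1-\zeta}+2U\log(1-\zeta)+2U\sigma .
\]
Impose also $e\cdot Uk=0$. Then
\beq\label{counter}
\int_{|z|^2<\zeta}d^2z\,\langle\phi(z)\rangle
=i\pi Z_0\,\left(e\cdot U\sigma(\zeta)k\right)
\exp\left[k\cdot\sigma(\zeta)k-\tfrac12k\cdot U^{-1}k\right].
\eeq
Since $\sigma'$ grows only logarithmically as $\zeta\to1$, the integral over the whole disc converges absolutely.

Suppose that $U$ has at least three distinct eigenvalues, and choose a null $k$ with non-zero components in three of its eigenspaces. The function $s\mapsto\sum_ms^2/(m(m+s))$ is strictly convex for $s>0$, so it does not agree with a linear function at three points. Thus $U\sigma(1)k$ is not in the span of $k$ and $Uk$. We can then choose $e$ orthogonal to $k$ and $Uk$ but not to $U\sigma(1)k$, and the limit of \eq{counter} is non-zero.

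The mirror image of $\phi$ has the same amplitude. The pure gauge graviton with polarization $k_\mu e_\nu+e_\mu k_\nu$ thus has a finite, non-zero sigma model amplitude, while its overlap with any invariant state is zero. This completes the proof of (iii).

\bigskip\noindent
{\bf 8.} To summarize, the average proposed in~\cite{ALS} exists for every confining polynomial profile as a meromorphic, M\"obius invariant state. Off the open string mass shell it reproduces the amplitudes of all on-shell closed strings, by \eq{finite}. On that mass shell its leading singularity is \eq{pole}, whose order records the degree of the profile. For the space-filling brane without a gauge field, all massless and massive closed strings lie on the singular set. There the conjecture cannot hold for an invariant state when the quadratic profile is generic.

We have treated one bosonic closed string insertion, and a gauge field only in the Gaussian model. The invariance \eq{inv} concerns the three M\"obius generators, and we make no claim of full BRST invariance. The corresponding continuation for several insertions, and for the superstring, remains open.

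\end{document}
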